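\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Variance of squarefree integers]{The variance of squarefree integers in intervals of length up to $X^{2/3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the Riemann Hypothesis, we show that the number of squarefree integers in $(x,x+H]$, for $x\in[X,2X]$, has variance asymptotic to $C\sqrt H$ whenever $H\to\infty$ and $H=o(X^{2/3})$. The error term is $O(H^{1/3+\eps})$ for $H\le X^{1/2}$. For almost all $X$ the asymptotic persists up to any fixed multiple of $X^{2/3}$. Using only the zero-free half-plane $\Re s>7/8$, we reach $H\le X^{47/79-\eps}$. This extends both ranges in a theorem of Gorodetsky, Matom\"aki, Radziwi\l\l\ and Rodgers.
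\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}
The number of squarefree integers in an interval fluctuates much less than it would for a random set of the same density. Put
\[
E(x)=\sum_{x<n\le x+H}\mu^2(n)-\frac{6H}{\pi^2},\qquad \V(X,H)=\frac1X\int_X^{2X}E(x)^2\,dx .
\]
For $H\to\infty$ with $H\le X^{1-\eps}$ one expects that
\begin{equation}\label{conj}
\V(X,H)\sim C\sqrt H,\qquad C=\frac{\zeta(3/2)}{\pi}\prod_p\Big(1-\frac3{p^2}+\frac2{p^3}\Big).
\end{equation}
Hall \cite{Hall} proved this for $H\le X^{2/9-\eps}$. Gorodetsky, Matom\"aki, Radziwi\l\l\ and Rodgers \cite[Theorem 1]{GMRR} reached $H\le X^{6/11-\eps}$, and $H\le X^{2/3-\eps}$ on the Lindel\"of Hypothesis. Their error term is $O(H^{1/2-\eps/16})$, where $\eps<1/100$.

A proof of the Riemann Hypothesis (RH) was announced by Alp\"oge in November 2026, and a formal verification has been reported \cite{Alp}. We have not examined that proof, so we state RH wherever we use it. If it is granted, then $X^{2/3-\eps}$ is the best known range for \eqref{conj}, and all the results below are unconditional.

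Our first result removes the $\eps$ from this range and improves the error term by a power.

\begin{theorem}\label{t1}
Assume RH and let $\eps>0$. For $1\le H\le X^{2/3}$,
\[
\V(X,H)=C\sqrt H+O_\eps\bigg(H^{1/3+\eps}+\sqrt H\Big(\frac{H}{X^{2/3}}\Big)^{1/2-\eps}\bigg).
\]
In particular \eqref{conj} holds whenever $H\to\infty$ and $H=o(X^{2/3})$.
\end{theorem}

At $H\asymp X^{2/3}$ the correlations $\sum_d\mu(d)\mu(d+j)$ of Chowla's conjecture enter the variance at the order of the main term. We can pass this threshold for most $X$. We say that a function of $X$ \emph{tends to zero at almost all scales} if, for each $\eps>0$, the set on which its modulus exceeds $\eps$ has logarithmic density zero.

\begin{theorem}\label{t2}
Assume RH.
\begin{enumerate}
\item[(i)] For each fixed $A\ge1$, the supremum of $|\V(X,H)H^{-1/2}-C|$ over $X^{1/2}\le H\le AX^{2/3}$ tends to zero at almost all scales.
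\item[(ii)] For $1\le H\le X^{1-\eps}$ we have $\V(X,H)\ll_\eps \sqrt H(\log 2X)^{O_\eps(1)}$.
\end{enumerate}
\end{theorem}

Part (ii) sharpens the bound $H^{1/2+o(1)}$ of \cite[Theorem 3]{GMRR}. We do not prove \eqref{conj} for $H=X^\theta$ with any fixed $\theta>2/3$. The obstacle is described at the end of Section \ref{s2}.

Our last result improves the exponent $6/11=0.545\ldots$ to $47/79=0.594\ldots$ independently of RH.

\begin{theorem}\label{t3}
For each $\eps>0$ there is $\delta>0$ such that $\V(X,H)=C\sqrt H+O_\eps(H^{1/2-\delta})$ for $1\le H\le X^{29/50-\eps}$. Given that $\zeta(s)\neq0$ for $\Re s>7/8$, which is \cite[Theorem 1.1]{OAI}, the same holds for $1\le H\le X^{47/79-\eps}$.
\end{theorem}

As in \cite{GMRR}, we treat small square divisors by Fourier expansion and large ones by Dirichlet polynomials. Near $X^{2/3}$ we cannot afford to lose even a power of $\log X$. The main new step, Proposition \ref{p3}, has no such loss. Its proof combines a moment bound, obtained by the method of Soundararajan \cite{Sound}, with an iteration over ranges of primes modelled on that of Matom\"aki and Radziwi\l\l\ \cite{MR}.

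\subsection{Conventions and notations}
We take $X$ large and $1\le H\le X$. The letters $D,K,P$ denote powers of two. Fix a smooth $\omega\ge0$ supported in $[1/2,2]$ with $\sum_{D\ge1}\omega(n/D)=1$ for $n\ge1$. We write $e(y)=e^{2\pi iy}$, $\widetilde w$ for the Mellin transform, $\tau$ for the divisor function, and $\|f\|^2=X^{-1}\int_{X/2}^{3X}|f|^2$. Put
\[
Z_K(t)=K^{-1/2}\sum_k w_1(k/K)k^{-it},\qquad M_D(t)=D^{-1/2}\sum_d\mu(d)w_2(d/D)d^{-it},
\]
where $w_1,w_2$ are fixed real smooth functions supported in $[1/2,2]$. Implied constants may depend on these functions and on $\eps$. A \emph{normalized polynomial of length} $N\ge1$ is a sum $N^{-1/2}\sum_{N/4\le n\le4N}b_nn^{-it}$ with $b_n\ll1$.

\section{Proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3}}\label{s2}

Since $\mu^2(n)=\sum_{d^2\mid n}\mu(d)$, we have $E=\sum_d\mu(d)\Delta_d$, where
\[
\Delta_d(x)=\Big\{\frac x{d^2}\Big\}-\Big\{\frac{x+H}{d^2}\Big\}=\sum_{k\ne0}c(k,d)e\Big(\frac{kx}{d^2}\Big),\qquad c(k,d)=\frac{e(kH/d^2)-1}{2\pi ik}.
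\]
The series converges locally in $L^2$, and $|c(k,d)|\le\min(1/|k|,H/d^2)$. Define
\[
E_D=\sum_d\mu(d)\omega\Big(\frac dD\Big)\Delta_d,\qquad
E_{D,K}(x)=\sum_{d,k\ge1}\mu(d)\omega\Big(\frac dD\Big)\omega\Big(\frac kK\Big)c(k,d)e\Big(\frac{kx}{d^2}\Big),
\]
so that $E_D=2\Re\sum_KE_{D,K}$. For $0<x\le3X$ and $d>2\sqrt X$ we have $\Delta_d(x)=-H/d^2$. Hence the prime number theorem gives
\begin{equation}\label{inf}
E_\infty:=\sum_{D>4\sqrt X}E_D\ll\frac{H}{\sqrt X\log X}.
\end{equation}
Let $\M(D_1,D_2)$ be the mean value of the periodic function $E_{D_1}E_{D_2}$. Lemma \ref{lmain} below shows that
\begin{equation}\label{diag}
\M(D,D)\ll\min(D,H/D),\qquad \sum_{D_1,D_2}\M(D_1,D_2)=C\sqrt H+O(H^{1/3}).
\end{equation}

The theorems rest on five propositions, which are proved in Sections \ref{s4}--\ref{s7}.

\begin{proposition}\label{p1}
Let $R\ge1$. Let $\Phi\colon\mathbb R\to[0,1]$ be supported in $[1/2,3]$, with $\widehat\Phi(\xi)\ll(1+|\xi|)^{-1}(1+|\xi|/R)^{-1}$. For $D_1,D_2\le4\sqrt X$,
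\[
\frac1X\int\Phi\Big(\frac xX\Big)E_{D_1}E_{D_2}\,dx=\widehat\Phi(0)\M(D_1,D_2)+O\bigg(D_1D_2\Big(\frac{H\log2R}X+\frac{\log^2X}{\sqrt X}\Big)\bigg).
\]
\end{proposition}

\begin{proposition}\label{p2}
Let $D\le4\sqrt X$, $L=\max(K,D^2/H)$ and $T=300LX/D^2$, so that $T\ge\max(L,300X/H)$. For one of two fixed choices of $(w_1,w_2)$,
\[
\|E_{D,K}\|^2\ll\frac D{LT}\bigg(\int_{K/100}^T|Z_K(t)M_D(2t)|^2dt+\int_{\mathbb R}\frac{|M_D(2t)|^2}{1+t^2}dt\bigg).
\]
This remains true if a condition $d>y$ is imposed in both $E_{D,K}$ and $M_D$.
\end{proposition}

\begin{proposition}\label{p3}
Assume RH. There is an absolute $\delta\in(0,1/3]$ such that, for $\eps>0$, $K\le T$ and $D\le T^2$,
\[
\frac1T\int_{K/100}^T|Z_K(t)M_D(2t)|^2dt\ll K^\eps(1+D/T)^{1-\delta}.
\]
\end{proposition}

\begin{proposition}\label{p4}
Fix $\gamma<29/42$, or fix $\gamma<47/64$ if $\zeta(s)\ne0$ for $\Re s>7/8$. There is $\delta>0$ such that, for $T^{1/4}\le L\le T$, $K\le L$, $D\le T^\gamma L^{1/2}$ and $|u|\le T$,
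\[
\int_{K/100}^T|Z_K(t)M_D(2t+u)|^2dt\ll_\gamma T^{1-\delta}L^{1/2}.
\]
\end{proposition}

\begin{proposition}\label{p5}
For each $\alpha>0$ and each bounded interval $I$, the function
\[
\frac1y\sum_{m\le y}\ \sum_{n\ge1,\ 0\ne n-\alpha m\in I}\mu(m)\mu(n)
\]
of $y$ tends to zero at almost all scales.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\delta$ be as in Proposition \ref{p3}. We may assume that $\eps\le\delta/4$. Put
\[
\eta=H^{3/2}/X,\qquad R=\min(X^{2/3}/H,H^{1/3}),\qquad r=D/\sqrt H,
\]
so that $1\le R\le X^{1/6}$ and $\eta\le R^{-3/2}$. By \eqref{little} below, the second integral in Proposition \ref{p2} is $O(T)$. Since $D/T\le r\eta$, Propositions \ref{p2} and \ref{p3} give, for $D\le4\sqrt X$,
\begin{equation}\label{block}
\|E_{D,K}\|^2\ll\sqrt H\,\frac{rK^\eps}{\max(K,r^2)}(1+r\eta)^{1-\delta}.
\end{equation}
Taking square roots and summing over $K$, we get
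\begin{equation}\label{ED}
\|E_D\|\ll H^{1/4}\big(b(r)+\mathbf 1_{r\ge1}R^{-1/2}r^{-\delta/4}\big),\qquad b(r)=\min(r^{1/2},r^{-1/2+\eps}).
\end{equation}

Let $\Phi$ be a majorant or minorant of $\mathbf 1_{[1,2]}$, obtained by smoothing the indicator of an interval at scale $1/(10R)$. Then Proposition \ref{p1} applies and $\widehat\Phi(0)=1+O(1/R)$. It suffices to evaluate $X^{-1}\int\Phi(x/X)E(x)^2dx$. We have $\sum_{D\le4\sqrt X}\|E_D\|\ll H^{1/4}$ and $E_\infty\ll H^{1/4}\eta^{1/2}$, so removing $E_\infty$ costs $O(\sqrt HR^{-1/2})$.

Let $\mathcal S$ be the set of pairs $D_1,D_2\le4\sqrt X$ with $r_1,r_2\ge1/R$ and $r_1r_2\le R$. We have $\sum_{r<1/R}b(r)\ll R^{-1/2}$ and
\[
\sum_{r_1r_2>R}b(r_1)b(r_2)\le R^{-1/2+2\eps}\Big(\sum_rb(r)r^{1/2-2\eps}\Big)^2\ll R^{-1/2+2\eps}.
\]
By \eqref{ED} and Cauchy--Schwarz, the pairs outside $\mathcal S$ contribute $O(\sqrt HR^{-1/2+2\eps})$ to the integral. They contribute no more to $\sum\M(D_1,D_2)$, by \eqref{diag} and because $D>4\sqrt X$ implies $r>R$.

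We apply Proposition \ref{p1} to the $O(\log^22R)$ pairs in $\mathcal S$. They have $D_1D_2\le RH$, so the total error is
\[
\ll\sqrt H\,R\eta\log^32R+RHX^{-1/2}\log^4X\ll\sqrt HR^{-1/2+\eps}+H^{1/3+\eps}.
\]
For the last term we used $RH\le X^{1/2}H^{1/3}$ if $H\ge X^{1/4}$, and $RH\le X^{1/3}$ otherwise. The theorem now follows from \eqref{diag}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
(i) Since $A$ may be enlarged, Theorem \ref{t1} allows us to assume $X^{2/3}/A\le H\le AX^{2/3}$. Then $\eta\asymp1$, the bound \eqref{block} remains valid, and $E_\infty=o(H^{1/4})$. By \eqref{coinc} below, the mean square of $E_{D,K}$ over $\mathbb R$ is $\ll DKL^{-2}\log2K$, so it also satisfies \eqref{block}. The square root of the right side of \eqref{block} is summable over $r$ and $K$. We may therefore keep only the blocks with $K,r,1/r\le A'$. In both mean squares this costs an arbitrarily small multiple of $\sqrt H$ when the constant $A'$ is large.

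Put $y=X^{1/3}$. What remains is $\sum_{0<|k|\le2A'}\sum_d\mu(d)f_k(d/y)e(kx/d^2)$, where the $f_k$ are bounded in $C^1$ and supported in a fixed compact subset of $(0,\infty)$, uniformly in $X$ and $H$. Integrate its square against a fixed smooth majorant or minorant $\Phi$ of $\mathbf 1_{[1,2]}$. By \eqref{diag}, the terms with $k_1/d_1^2=k_2/d_2^2$ give the main term. The terms with $k_1k_2<0$ are negligible by the decay of $\widehat\Phi$.

For fixed $k_1,k_2$ of equal sign put $\alpha=\sqrt{k_2/k_1}$ and $\xi=d_2-\alpha d_1$. The argument of $\widehat\Phi$ is, up to sign,
\[
X\Big(\frac{k_1}{d_1^2}-\frac{k_2}{d_2^2}\Big)=\frac{k_1y^3(d_2+\alpha d_1)}{d_1^2d_2^2}\,\xi,
\]
which has size $\asymp|\xi|$. Thus the terms with $|\xi|>A''$ contribute $O(y/A'')$. There are $O(A''y)$ other terms. In them the coefficient of $\mu(d_1)\mu(d_2)$ is a uniformly Lipschitz function of $(d_1/y,\xi)$ on a fixed rectangle. Cut the rectangle into small fixed boxes and replace the coefficient by a constant on each. This costs an arbitrarily small multiple of $y\asymp\sqrt H$. By Proposition \ref{p5}, the sum of $\mu(d_1)\mu(d_2)/y$ over the terms in a box with $\xi\neq0$ tends to zero at almost all scales. These finitely many sums do not depend on $H$, so (i) follows.

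(ii) Here $D\le T^{1/\eps}$ and $T\le300KX$, while $D/L\le\sqrt{H/K}$. Proposition \ref{p2}, together with \eqref{little} and \eqref{holder} below, gives $\|E_{D,K}\|^2\ll\sqrt{H/K}(\log KX)^{O_\eps(1)}$. Also \eqref{little} gives $E_\infty\ll HX^{-3/4+\eps/2}\le H^{1/4}$. Now sum over $D$ and $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By \cite[Theorem 1]{GMRR} we may assume $X^{1/2}\le H\le X^{3/5}$. Put $y^2=XH^{-0.501}$. By \cite[Proposition 1]{GMRR}, the mean square of $\sum_{d\le y}\mu(d)\Delta_d$ on $[X,2X]$ is $C\sqrt H+O(H^{1/2-1/10000})$. In view of \eqref{inf}, it suffices to bound the blocks with $y/2\le D\le4\sqrt X$, restricted to $d>y$.

The range of $H$ gives $\sqrt H\le(X/H)^\gamma\le T^\gamma$ with $\gamma$ admissible in Proposition \ref{p4}. Hence $D\le\sqrt{HL}\le T^\gamma L^{1/2}$, and $L\gg TH^{-0.501}\ge T^{0.26}$. The second integral in Proposition \ref{p2} is trivially $O(D)$.

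The restriction $d>y$ matters only when $D\le2y\le T$. In that case replace $y$ by $\lfloor y\rfloor+1/2$ and use Perron's formula on the segment $[1-iT,1+iT]$. The restricted polynomial is then $\ll1+\int_{-T}^T|M_D(2t+u)|(1+|u|)^{-1}du$, with another fixed weight $w_2$. Also $\int_0^T|Z_K|^2\ll T$. Proposition \ref{p4} now yields, for some $\delta>0$,
\[
\|E_{D,K}\|^2\ll DL^{-1/2}T^{-\delta}\le\sqrt H\,T^{-\delta}.
\]
Since $T\ge\max(K,X^{1/3})$, the norms sum to $O(H^{1/4}X^{-\delta/10})$.
\end{proof}

Let us indicate what prevents further progress. The terms $k_1=k_2=1$ in the variance contain the sums $\sum_d\mu(d)\mu(d+j)$ with $d\asymp\sqrt H$ and $|j|\ll\eta$. Evaluating them amounts to finding the asymptotic variance of $\mu$ in intervals of length $\eta$, as conjectured by Good and Churchhouse \cite{GC}. We do not know how to do this when $\eta$ is a power of $X$, even on RH.

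\section{Lemmas}

\subsection{Dirichlet polynomials and the zeta function}
Mellin inversion gives, for every $j\ge2$,
\begin{equation}\label{zsum}
Z_K(t)\ll_j\frac{K^{1/2}}{(1+|t|)^{j}}+\int_{\mathbb R}\frac{|\zeta(\frac12+it+iv)|}{(1+|v|)^{j}}dv .
\end{equation}
On RH, Littlewood's bound for $1/\zeta$ \cite[\S14.2]{Tit} gives, for every $\eps>0$,
\begin{equation}\label{little}
M_D(t)\ll(D(1+|t|))^\eps.
\end{equation}

\begin{lemma}\label{lmom}
Assume RH and fix $A\ge1$. There is $B=B(A)\ge1$ such that, for $T\ge3$, $K\le T$, $D\le T^A$ and measurable $\B\subset[K/100,T]$,
\begin{equation}\label{holder}
\frac1T\int_{\B}|Z_K(t)M_D(2t)|^2dt\ll_A(\log T)^B(|\B|/T)^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{zsum} and the fourth moment of $\zeta$, we have $\int_{K/100}^T|Z_K|^4\ll T\log^4T$. By H\"older's inequality it suffices to prove that $\int_0^T|M_D|^8\ll T(\log T)^{O_A(1)}$ for large $T$. The range $t\le2\sqrt T$ is covered by \eqref{little}.

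Let $V$ be an integer with $c\log\log T\le V\le\frac12\log T$, where $c\ge1$ is chosen below. Put $x=T^{1/V}$ and $\sigma_V=\frac12+V/\log T$. Selberg's formula \cite[\S14.21]{Tit} states that, for $\sqrt T\le t\le3T$ and $\sigma\ge\sigma_V$,
\[
\frac{\zeta'}\zeta(\sigma+it)=-\sum_{n<x^2}\frac{\Lambda_x(n)}{n^{\sigma+it}}+O\bigg(x^{1/2-\sigma}\Big(\Big|\sum_{n<x^2}\frac{\Lambda_x(n)}{n^{\sigma_V+it}}\Big|+\log t\Big)\bigg),
\]
where $0\le\Lambda_x\le\Lambda$. Integrating in $\sigma$ and bounding higher prime powers trivially, we get
\begin{equation}\label{sel}
\log|\zeta(\sigma+it)|\ll|Q_V(\sigma+it)|+|Q_V^*(\sigma_V+it)|+V
\end{equation}
with an absolute constant. Both $Q_V$ and $Q_V^*$ have the form $\sum_{p<x^2}a_pp^{-s}$ with $|a_p|\le2$.

For an integer $n\in[\sqrt T,2T]$, let $V_n$ be the least $V$ for which $|Q_V|,|Q_V^*|\le V$ throughout the box $[\sigma_V,2]+i[n,n+1]$. The largest $V$ qualifies, since then $x\ll1$. Let $Q$ be either polynomial and put $k=\lfloor V/2\rfloor$. Then $Q^k$ has length at most $T$, so for $\sigma\ge1/2$ the mean value theorem gives
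\[
\int_0^{3T}|Q(\sigma+it)|^{2k}dt\ll Tk!\,(5\log\log T)^k.
\]
By subharmonicity on discs of radius $1/\log T$, it follows that
\[
\#\{n:V_n>V\}\ll T(\log T)^2\Big(\frac{5k\log\log T}{V^2}\Big)^k\le T(\log T)^2(3/c)^k .
\]

Now write $M_D(t)=\frac1{2\pi i}\int_{(2)}\widetilde w_2(s-it)D^{s-it-1/2}\zeta(s)^{-1}ds$. For each $n$ as above, move the segment $2+i[n,n+1]$ to the abscissa $\sigma_{V_n}$, and join the pieces horizontally. A horizontal piece between two moved segments lies in the box with the smaller $V_n$. Moreover $D^{\sigma_V-1/2}\le e^{AV}$. So \eqref{sel} and the rapid decay of $\widetilde w_2$ give, for $2\sqrt T\le t\le T$,
\[
M_D(t)\ll1+\sum_n\frac{e^{c'V_n}}{1+|t-n|^2},
\]
where $c'$ depends only on $A$. The eighth moment is therefore $\ll T+\sum_ne^{8c'V_n}$. This is $\ll T(\log T)^{O_A(1)}$ when $c$ is large in terms of $c'$.
\end{proof}

The next three lemmas are needed only for Theorem \ref{t3}. In them $T\to\infty$ along a sequence, which we thin freely, and $\rho\ge0$ is fixed. A \emph{large set} is a $1$-spaced subset of $[-4T,4T]$ with at least $T^{\rho-o(1)}$ elements. A pair $(\ell,v)$ is \emph{attained} if there is a polynomial $F(t)=N^{-1/2}\sum_{n\asymp N}b_nn^{-it}$, with $1\le N\le T^{\ell+o(1)}$ and $|b_n|\le T^{o(1)}$, such that $|F|^2\ge T^{v-o(1)}$ on a large set.

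\begin{lemma}[Large values]\label{llv}
If $(\ell,v)$ is attained, then
\begin{enumerate}
\item[(a)] $\rho\le\max(1,\ell)-v$;
\item[(b)] $\rho\le\max(\ell-v,\ 1+\ell-3v)$;
\item[(c)] $\rho\le\max(\ell-v,\ 1+\frac23\ell-\frac83v,\ 1+6\ell-12v)$;
\item[(d)] $\rho\le\max(\ell-v,\ \frac85\ell-2v,\ 1+\frac25\ell-2v)$;
\item[(e)] $\rho\le\max(\ell-v,\ \frac12+\ell-2v,\ \frac3{10}+\frac{17}{10}\ell-3v)$, if $\frac56\le\ell\le1$ and $v\ge\frac25\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the bounds increase with $\ell$. Parts (a)--(c) are the mean value theorem, Huxley's theorem, and Jutila's theorem with $k=3$; see \cite[Chapter 9]{IK}. Part (d) is due to Guth and Maynard \cite[Theorem 1.1]{GM}.

For (e) let $N=T^{\ell'+o(1)}$. If $\ell'\le5/6$ use (d), and if $\ell'=1$ use (a). Otherwise put $\sigma=\frac12+\frac v{2\ell'}\ge\frac7{10}$. By \cite[Proposition 12.1]{GM},
\[
T^{\rho-o(1)}\le N^{2-2\sigma}+T^{1/2}N^{3-4\sigma}+T^{(30\sigma-21)/5}N^{(46-60\sigma)/5}.
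\]
With $Y=v-\ell'/2$, the three exponents of $T$ are $\ell'-v$, $\frac12-2Y$ and $\frac3{10}+\frac{\ell'}5-(6-\frac3{\ell'})Y$. The last is at most $\frac12-2Y$ if $Y\ge0$, and at most $\frac3{10}+\frac{\ell'}5-3Y$ if $Y<0$.
\end{proof}

\begin{lemma}[Zeta sums]\label{lz}
Let $K\le T^2$. Suppose that $|Z_K|^2\ge T^{z-o(1)}$ on a large set on which $|t|\ge\min(K/100,T^c)$, for a fixed $c>0$. Then $\rho+2z\le1$, $\rho+6z\le2$ and $z\le13/42$.
\end{lemma}

\begin{proof}
Combine \eqref{zsum} with, respectively, the fourth moment, Heath-Brown's bound $\int_0^T|\zeta(\frac12+it)|^{12}dt\le T^{2+o(1)}$ \cite{HB}, and Bourgain's bound $|\zeta(\frac12+it)|\le|t|^{13/84+o(1)}$ \cite{Bou}.
\end{proof}

\begin{lemma}[Zero density]\label{lzd}
The number of zeros of $\zeta$ with real part at least $\beta$ and height at most $T$ is at most $T^{A(\beta)(1-\beta)+o(1)}$, where $A(\beta)=\frac9{8(2\beta-1)}$ for $\frac79\le\beta\le\frac45$ and $A(\beta)=\frac3{2\beta}$ for $\frac45\le\beta\le1$.
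\end{lemma}

\begin{proof}
The first bound is the refinement of Bourgain's density estimate by Tao, Trudgian and Yang \cite{TTY}. The second is due to Ivi\'c \cite[Chapter 11]{Iv}.
\end{proof}

\subsection{Asymptotic estimates}

\begin{lemma}\label{lmain}
The estimates \eqref{diag} hold.
\end{lemma}

\begin{proof}
Let $\Theta(y)=\{y\}(1-\{y\})=\sum_{j\ne0}(\sin\pi jy)^2/(\pi j)^2$ and $g=(d_1,d_2)$. The solutions of $k_1/d_1^2=k_2/d_2^2$ are $k_i=jd_i^2/g^2$. So $\Delta_{d_1}\Delta_{d_2}$ has mean value $g^4(d_1d_2)^{-2}\Theta(H/g^2)$. This gives $\M(D,D)\ll D^{-2}\sum_{g\le2D}\min(g^2,H)$, which is the first estimate. It also gives
\[
\sum_{D_1,D_2}\M(D_1,D_2)=\sum_gf(g)\Theta(H/g^2),\qquad f(g)=\mu^2(g)\prod_{p\nmid g}(1-2p^{-2}).
\]
Write $f=1*f_1$. Then $\sum f_1(n)n^{-s}=\prod_p(1-2p^{-2}+2p^{-2-s}-p^{-2s})$ converges absolutely for $\Re s>1/2$. For all $y>0$ we have
\[
\sum_{m\ge1}\Theta(y/m^2)=\sqrt y\int_0^\infty\Theta(u^{-2})\,du+O(y^{1/3}).
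\]
This is trivial for $y<1$. For $y\ge1$ it holds because $\Theta(y/u^2)$ is bounded and has variation at most $y^{1/3}$ on $u\ge y^{1/3}$. The integral equals $\zeta(3/2)/\pi$, by the series for $\Theta$ and the formula $\int_0^\infty v^{-3/2}\sin^2v\,dv=\sqrt\pi$. Take $y=H/n^2$, multiply by $f_1(n)$, and sum over $n$.
\end{proof}

\subsection{Point-counting lemmas}

\begin{lemma}\label{lcount}
Let $k_1,k_2$ be nonzero integers, let $N_1,N_2\ge1$, and put $\xi=\max_i|k_i|/N_i^2$. The number of pairs of integers $d_i\in[N_i/4,4N_i]$ with $0<|k_1/d_1^2-k_2/d_2^2|\le\Delta$ is $\ll N_1N_2(\Delta/\xi+\sqrt\Delta)$.
\end{lemma}

\begin{proof}
By symmetry let $\xi=|k_2|/N_2^2$. Then $d_1/d_2$ lies in an interval of length $\ll(N_1/N_2)\Delta/\xi$. The fractions $d_1/d_2$ with $(d_1,d_2)=g$ are spaced $\gg g^2/N_2^2$ apart, so there are $\ll1+N_1N_2\Delta/(\xi g^2)$ of them. Moreover $g^2\le|k_1d_2^2-k_2d_1^2|\ll\Delta N_1^2N_2^2$. Now sum over $g$.
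\end{proof}

\begin{lemma}\label{lmix}
Let $A(t)=\sum_{k\le y}a_kk^{-it}$, let $F$ be a normalized polynomial of length $N$, and let $T\ge1$. Then
\[
\frac1T\int_0^T|A(t)F(2t)|^2dt\ll\sum_k\tau(k)|a_k|^2+\Big(\sum_k|a_k|\Big)^2\Big(\frac NT+\sqrt{\frac yT}\Big).
\]
\end{lemma}

\begin{proof}
Majorizing by a Fej\'er kernel bounds the left side by $O(N^{-1}\sum|a_{k_1}a_{k_2}|)$, where the sum runs over $k_1,k_2,n_1,n_2$ with $|\log(k_1n_1^2/k_2n_2^2)|\le1/T$. For the terms with $k_1n_1^2\ne k_2n_2^2$, use Lemma \ref{lcount} with $\Delta\asymp k_1/(N^2T)$. The other terms have $n_1=gu$, $n_2=gv$, $k_1=mv^2$ and $k_2=mu^2$, where $u\asymp v$ and $g\ll N/u$. Hence
\begin{equation}\label{coinc}
\sum_{k_1n_1^2=k_2n_2^2}|a_{k_1}a_{k_2}|\ll N\sum_{m,u}|a_{mu^2}|^2\le N\sum_k\tau(k)|a_k|^2.\qedhere
\end{equation}
\end{proof}

\section{Initial reductions: Proofs of Propositions \ref{p1} and \ref{p2}}\label{s4}

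\subsection{Proof of Proposition \ref{p1}}
We have $|\Delta_d|\le1$, and $\Delta_d$ has period $d^2\ll X$. By Parseval, truncating its Fourier series at $|k|\le X$ changes both the integral and $\M(D_1,D_2)$ by $O(D_1D_2X^{-1/2})$. After expanding, the terms with $k_1/d_1^2=k_2/d_2^2$ give the main term.

Put $\xi_i=|k_i|/D_i^2$. Then $c(k_i,d_i)\ll D_i^{-2}\min(H,1/\xi_i)$, and
\[
\sum_{k_i\ge1}D_i^{-2}\min(H,1/\xi_i)\xi_i^{-1/2}\le\int_0^\infty\min(H,1/\xi)\xi^{-1/2}d\xi=4\sqrt H.
\]
Since $\max(\xi_1,\xi_2)\ge\sqrt{\xi_1\xi_2}$, Lemma \ref{lcount} gives
\[
\sum_{0<|k_1/d_1^2-k_2/d_2^2|\le\Delta}|c(k_1,d_1)c(k_2,d_2)|\ll D_1D_2\big(H\Delta+\sqrt\Delta\log^2X\big).
\]
Take $\Delta=2^j/X$, multiply by the bound $2^{-j}(1+2^j/R)^{-1}$ for $\widehat\Phi$, and sum over $j\ge0$. \qed

\subsection{Proof of Proposition \ref{p2}}
Let $S(x)=\sum_{k,d}w_1(k/K)\mu(d)w_2(d/D)e(kx/d^2)$. If $L=K$, take $w_1(v)=\omega(v)/v$ and $w_2=\omega$. Then $E_{D,K}(x)=(S(x+H)-S(x))/(2\pi iK)$. Otherwise take $w_1=\omega$ and $w_2(v)=\omega(v)/v^2$. Then $E_{D,K}(x)=D^{-2}\int_0^HS(x+v)dv$. In both cases
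\[
\|E_{D,K}\|^2\ll L^{-2}\int_{X/2}^{4X}|S(x)|^2\frac{dx}x.
\]

Put $T_0=KX/D^2\ge K/16$. Fix a smooth $\chi$ supported in $[1/20,40]$ and equal to $1$ on $[1/16,32]$, and let $\phi(t)=\int_0^\infty\chi(v/T_0)e(v)v^{-1-it}dv$. For $X/2\le x\le4X$, Mellin inversion gives
\[
S(x)=\frac{\sqrt{KD}}{2\pi}\int_{\mathbb R}\phi(t)Z_K(-t)M_D(2t)x^{it}dt.
\]
On $[T_0/4,300T_0]\subset[K/100,T]$ the second derivative test gives $\phi(t)\ll T_0^{-1/2}$. Elsewhere integration by parts gives $\phi(t)\ll(T_0+|t|)^{-2}$, and hence $|\phi(t)Z_K(t)|^2\ll T_0^{-1}(1+t^2)^{-1}$. The claim follows from Plancherel's theorem, because $KD/(L^2T_0)=300D/(LT)$. A condition $d>y$ affects none of these steps. \qed

\section{A mean value without logarithmic loss: Proof of Proposition \ref{p3}}

We may assume that $\eps\le1/2$ and that $T$ is large. Put $h=1+D/T$ and $W=K^\eps h^{1/2}$, and let $B=B(2)$ be as in Lemma \ref{lmom}. If $W\ge(\log T)^B$, that lemma proves the claim. So let $W<(\log T)^B$. If $D\le\sqrt T$, Lemma \ref{lmix} gives the bound $O(\log2K)$. So let $D>\sqrt T$.

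Put
\[
c=\frac1{5B},\qquad\Gamma=\Big\lceil\frac1{c\eps}\Big\rceil,\qquad\nu=\lceil40\Gamma B\rceil,\qquad\ell_0=2W^c,\qquad\ell_j=\ell_{j-1}^{4\Gamma}.
\]
Then $hK\le\ell_0^\Gamma$. Let $J\ge0$ be the largest index with $\ell_J\le\sqrt{\log T}$. For $0\le j\le J$ let $\mathcal P_j$ be the set of primes in $(\exp\sqrt{\ell_j},\exp\ell_j]$.

\subsection{Factorization}
Let $\omega_j(m)$ count the prime factors of $m$ in $\mathcal P_j$. Ramar\'e's identity
\[
\mu(d)=-\sum_{pm=d,\ p\in\mathcal P_j}\frac{\mu(m)}{1+\omega_j(m)}
\]
holds unless $\omega_j(d)=0$ or $p^2\mid d$ for some $p\in\mathcal P_j$. In those cases its error is at most $1$. By the upper bound sieve there are $O(D\ell_j^{-1/2})$ such $d\le2D$. Let $U_j$ be the contribution of these errors to $M_D$. The mean value theorem gives
\begin{equation}\label{U}
\frac1T\int_0^T|U_j(2t)|^2dt\ll h\ell_j^{-1/2}.
\end{equation}

Split $\mathcal P_j$ into $O(\ell_j)$ ranges $(P,2P]$, and let $Q_P(t)=P^{-1/2}\sum p^{-it}$, summed over the primes of $\mathcal P_j$ in this range. Separate $p$ from $m$ by Mellin inversion of $w_2$ and apply Cauchy--Schwarz. This gives
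\begin{equation}\label{fact}
|M_D(2t)|^2\ll|U_j(2t)|^2+F_j(t)G_j(t),
\end{equation}
where
\[
F_j(t)=\sum_P\int|Q_P(2t+u)|^2|\widetilde w_2(iu)|du,\qquad G_j(t)=\sum_P\int|N_P(2t+u)|^2|\widetilde w_2(iu)|du,
\]
and each $N_P$ is a normalized polynomial of length $D/P\ll Th\exp(-\sqrt{\ell_j})$.

\subsection{Exceptional sets}
Define subsets of $[K/100,T]$ by
\[
\B_0=\{F_0>\ell_0^2\}\cup\{|Z_K|^2>\ell_0^{1/4}\},\qquad\B_j=\{F_j>\ell_j^2\}\quad(1\le j\le J).
\]
We claim that every normalized polynomial $F$ of length $N\ll T\exp(-\ell_j^2)$ satisfies
\begin{equation}\label{sparse}
\frac1T\int_{\B_j}|F(2t)|^2dt\ll\ell_j^{1-\nu}.
\end{equation}
By H\"older's inequality, the indicator of $\{F_j>\ell_j^2\}$ is
\[
\ll\ell_j^{-\nu-1}\sum_P\int|Q_P(2t+u)|^{2\nu}|\widetilde w_2(iu)|du .
\]
The indicator of $\{|Z_K|^2>\ell_0^{1/4}\}$ is at most $\ell_0^{-\nu}|Z_K|^{8\nu}$. We apply Lemma \ref{lmix} with $A(t)=Q_P(2t+u)^\nu$ and, when $j=0$, also with $A=Z_K^{4\nu}$. The sum $\sum\tau(k)|a_k|^2$ is $O(1)$ in the first case and $\ll(\log2K)^{O(1)}\ll\ell_0$ in the second. In both cases $y$ and $\sum|a_k|$ are at most $\exp(O(\ell_j))$. The remaining term of Lemma \ref{lmix} is therefore $\ll\exp(O(\ell_j))(\exp(-\ell_j^2)+T^{-1/2})\ll1$. This proves \eqref{sparse}, uniformly in $j$.

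\subsection{Conclusion}
The range of integration is covered by the complement of $\B_0$, the sets $\B_{j-1}\setminus\B_j$ for $1\le j\le J$, and $\B_J$.

For $j=0$ the lengths $D/P$ are $O(T)$, so $T^{-1}\int_0^TG_0\ll\ell_0$. By \eqref{U} and \eqref{fact}, the complement of $\B_0$ contributes
\[
\ll\ell_0^{1/4}(h\ell_0^{-1/2}+\ell_0^3)\ll h^{1-c/8}+W.
\]
On $\B_{j-1}\setminus\B_j$ we use $|Z_K|^2\ll K$ and $F_j\le\ell_j^2$. The polynomials in $G_j$ are short enough for \eqref{sparse} with index $j-1$. So this set contributes
\[
\ll K\big(h\ell_j^{-1/2}+\ell_j^3\ell_{j-1}^{1-\nu}\big)\ll\ell_{j-1}^{-\Gamma}+\ell_{j-1}^{13\Gamma+1-\nu}\ll\ell_{j-1}^{-1},
\]
and the sum over $j$ is $O(1)$. Finally, \eqref{sparse} with $F=1$ gives $|\B_J|\ll T\ell_J^{1-\nu}$. Since $\log T<\ell_J^{8\Gamma}$, Lemma \ref{lmom} shows that $\B_J$ contributes $O(1)$. The proposition follows with $\delta=c/8$. \qed

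\section{Estimates without RH: Proof of Proposition \ref{p4}}

Suppose that the proposition fails. Then the integral is at least $T^{1-o(1)}L^{1/2}$ along a sequence $T\to\infty$. Discretizing and pigeonholing, we find $T^{\rho+o(1)}$ points $t\in[K/100,T]$, spaced at least $1$ apart, at which
\[
|Z_K(t)|^2=T^{z+o(1)},\qquad|M_D(2t+u)|^2=T^{m+o(1)}.
\]
Writing $L=T^{\kappa+o(1)}$ and $D=T^{\lambda+o(1)}$, we have
\begin{equation}\label{bad}
\rho+z+m\ge1+\kappa/2,\qquad\lambda\le\gamma+\kappa/2,\qquad1/4\le\kappa\le1.
\end{equation}
The pairs $(\lambda,m)$ and $(j\kappa,jz)$, $j\ge1$, are attained. The labels (a)--(e) refer to Lemma \ref{llv}.

\subsection{The case $\rho+m>\lambda$}
By (a), $\lambda<1$ and $\rho+m\le1$. Hence $y:=z-\kappa/2\ge0$ and $m\ge1-\rho-y$. Put $s=\rho+2y$, so that
\[
m\ge1-s,\qquad\rho+2m\ge2-s,\qquad\rho+3m\ge3-2s.
\]
Now (b) gives $s\ge1-\lambda/2>1/2$. We contradict this in each range of $\kappa$.

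If $\kappa\ge1/2$, Lemma \ref{lz} gives $s\le1-\kappa\le1/2$. If $\kappa\in[\frac5{12},\frac12]$ or $\kappa\in[\frac5{18},\frac13]$, then (e) with $j=2$ or $j=3$ gives $s\le1/2$. If $\kappa\in[\frac14,\frac5{18}]$, then (a) with $j=4$ gives $s\le2\kappa\le5/9$, whereas $\lambda<8/9$.

There remains $\kappa\in[\frac13,\frac5{12}]$. Here (a) with $j=3$ and (d) with $j=2$ give $s\le\min(\frac32\kappa,1-\frac65\kappa)$. The two bounds meet at $\kappa=10/27$, so
\[
s\le5/9,\qquad s+\tfrac{17}{40}\kappa\le77/108<0.72.
\]
Thus $\lambda\ge8/9$ and $m\ge4/9$, and (e) applies to $(\lambda,m)$. It gives
\[
s\ge\min\Big(\frac32-\lambda,\frac{27-17\lambda}{20}\Big)=\frac{27-17\lambda}{20}.
\]
Since $\lambda<\frac{47}{64}+\frac\kappa2$, we get $s+\frac{17}{40}\kappa>929/1280>0.72$, a contradiction.

\subsection{The case $\rho+m\le\lambda$}
Now \eqref{bad} gives $z\ge1-\gamma$. If $\gamma<29/42$, this contradicts Lemma \ref{lz}. From here on we use the zero-free half-plane and $\gamma<47/64$.

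We have $17/64<z\le(2-\rho)/6$, so $\rho<13/32$. By (b) with $j=2$, $\kappa\ge z+\rho/2$. Put $a=\lambda-m\ge0$. Then \eqref{bad} yields
\begin{equation}\label{ma}
m\ge\frac56-\frac{2\rho}3,\qquad a<\frac{13}{192}+\frac{5\rho}6.
\end{equation}
Hence $x:=a/m<(13+160\rho)/(160-128\rho)<13/18$.

At our points $D^{1/2}|M_D(2t+u)|=D^{\beta+o(1)}$, where $\beta=(2+x)/(2+2x)>7/9$. Fix a small $\eps>0$. Each point $2t+u$ lies within $T^\eps$ of the ordinate of a zero with real part at least $\beta-\eps$. Otherwise the Borel--Carath\'eodory and three circles theorems, used as in \cite[\S14.2]{Tit}, would bound $1/\zeta$ by $T^{o(1)}$ for real parts at least $\beta-\eps/2$ and heights within $T^\eps/2$ of the point. A contour shift would then give $D^{1/2}|M_D(2t+u)|\le D^{\beta-\eps/2+o(1)}$.

Letting $\eps\to0$, we conclude that $\beta\le7/8$ and $\rho\le A(\beta)(1-\beta)$, with $A(\beta)$ as in Lemma \ref{lzd}. The first inequality says that $x\ge1/3$, which forces $\rho>121/608>19/96$. If $\beta\le4/5$, the second says that $\rho\le9x/16$. This gives $(32\rho-13)(64\rho-9)>0$, which is false. So $\beta>4/5$ and $\rho\le3x/(4+2x)$, which gives $64\rho^2-62\rho+13>0$. This quadratic is negative on $[\frac5{16},\frac{13}{32}]$. Therefore
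\begin{equation}\label{rho}
19/96<\rho<5/16.
\end{equation}

\subsection{Factoring the M\"obius polynomial}
Heath-Brown's identity \cite[\S13.3]{IK} expresses $\mu$ on $[1,T^2]$ as a combination of $O(1)$ convolutions. Each has $O(1)$ factors, equal to $1$ or to $\mu\mathbf 1_{[1,T^{1/10}]}$. Localize each variable with $\omega$ and remove $w_2$ by Mellin inversion, which shifts our points by at most $T^{o(1)}$. Discard the points of height at most $T^{\rho/2}$ and pigeonhole. We obtain normalized polynomials $F_i$ of lengths $T^{\lambda_i+o(1)}$ with $|F_i|^2=T^{m_i+o(1)}$ on a common large set, where $\sum\lambda_i=\lambda$ and $\sum m_i\ge m$.

Call $a_i=\lambda_i-m_i\ge0$ the \emph{mass} of $F_i$. We replace $m$ by $\sum m_i$ and $a$ by $\sum a_i$, which preserves \eqref{ma}. Each $m_i$ is at most $b:=(2-\rho)/6$. This is trivial for the M\"obius factors, and follows from Lemma \ref{lz} for the others.

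Let $m'=\sum j_im_i$ and $a'=\sum j_ia_i$, with fixed integers $j_i\ge0$. Apply (c) to $\prod F_i^{j_i}$. Since $\rho<1/3$, we find that
\begin{equation}\label{jut}
a'<\rho\quad\Longrightarrow\quad m'\le\max\Big(\frac{1-\rho}2+\frac{a'}3,\frac{1-\rho}6+a'\Big)=\frac{1-\rho}2+\frac{a'}3 .
\end{equation}

Put $\vartheta=\frac{13}{192}-\frac\rho6\in(0,\frac5{144})$, so that $a<\rho+\vartheta$. Suppose that the factors can be divided into three groups, each of mass at least $\vartheta$. Then \eqref{jut} applies to the union of any two groups. Adding the three inequalities gives $2m\le\frac32(1-\rho)+\frac23a$. With \eqref{ma} this implies $\rho>5/16$, contrary to \eqref{rho}.

So the number $n$ of factors of mass at least $\vartheta$ is at most $2$. The remaining factors have total mass less than $(5-2n)\vartheta$, since otherwise we could form $3-n$ further groups greedily. For such a factor with $a_i>0$, choose $j$ with $\rho-\vartheta\le ja_i<\rho$. Then \eqref{jut} and \eqref{rho} give
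\[
\frac{m_i}{a_i}\le\frac13+\frac{1-\rho}{2(\rho-\vartheta)}<\frac13+\frac{231}{94}<\frac{14}5.
\]
If $a_i=0$, then \eqref{jut} with large $j$ gives $m_i\le0$. Since $b>28\vartheta/5$, it follows that
\[
m\le nb+\tfrac{14}5(5-2n)\vartheta\le2b+\tfrac{14}5\vartheta=\tfrac{137}{160}-\tfrac45\rho.
\]
With \eqref{ma} this gives $\rho\le11/64$, again contrary to \eqref{rho}. \qed

\section{The range $H\asymp X^{2/3}$: Proof of Proposition \ref{p5}}\label{s7}

We adapt to almost all scales the approach of Ter\"av\"ainen and Walker \cite{TW} to correlations along Beatty sequences. Set $\mu(n)=0$ unless $n$ is a positive integer.

\subsection{Linear forms}
Let $a_1,a_2\ge1$ and $b_1,b_2$ be integers with $a_1b_2\ne a_2b_1$, and let $\theta\in\mathbb R$. We first show that
\begin{equation}\label{lin}
\frac1y\sum_{n\le y}\mu(a_1n+b_1)\mu(a_2n+b_2)e(\theta n)
\end{equation}
tends to zero at almost all scales.

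Any function $m\mapsto\mu(m/a)\mathbf 1_{m\equiv b\ (q)}$ is a finite linear combination of $1$-bounded multiplicative functions, each equal to some $\mu\chi$ at all large primes. To see this, fix the valuations $v_p(m)$ for $p\mid aq$, expand in Dirichlet characters, and use $\mathbf 1_{v_p=j}=\mathbf 1_{v_p\in\{0,j\}}-\mathbf 1_{v_p=0}$ for $j\ge1$. Substitute $N=a_1a_2n$, and split into progressions if $\theta$ is rational. This reduces \eqref{lin} to averages of
\[
G(N)=g_1(N+h_1)g_2(N+h_2)e(\theta'N),
\]
where $g_1,g_2$ are multiplicative functions as above, $h_1\ne h_2$, and $\theta'$ is zero or irrational.

For $\theta'=0$ these averages tend to zero at almost all scales by the binary Elliott theorem of Tao and Ter\"av\"ainen \cite{TT}. For irrational $\theta'$ we use the theorem of Frantzikinakis and Host \cite{FH} that joint logarithmic Furstenberg systems of $1$-bounded multiplicative functions have no irrational spectrum. With the mean ergodic theorem, it gives
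\[
\lim_{M\to\infty}\limsup_{Y\to\infty}\frac1{\log Y}\sum_{N\le Y}\frac1N\Big|\frac1M\sum_{m\le M}G(N+m)\Big|=0 .
\]
By the triangle inequality, $|y^{-1}\sum_{N\le y}G(N)|$ then has logarithmic mean zero, as required.

\subsection{Points near a line}
If $\alpha=v/u$ is rational, then $un-vm$ takes finitely many nonzero values. Each of them gives a sum of the form \eqref{lin}.

Let $\alpha$ be irrational, and put $F(m)=\sum_{n-\alpha m\in I}\mu(n)\ll1$. Take a finite set $\mathcal P$ of primes with $\mathcal L=\sum_{p\in\mathcal P}1/p\ge1$. As in K\'atai's criterion \cite{Kat}, the Tur\'an--Kubilius and Cauchy--Schwarz inequalities give, for large $y$,
\begin{equation}\label{katai}
\Big|\frac1y\sum_{m\le y}\mu(m)F(m)\Big|^2\ll\frac1{\mathcal L}+\frac1{\mathcal L^2}\sum_{\substack{p,q\in\mathcal P\\q<p}}\Big|\frac1y\sum_{m\le y/p}F(pm)F(qm)\Big| .
\end{equation}
With $n=\lfloor\alpha m\rfloor$, we have
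\[
F(pm)F(qm)=\sum_{i,j}\mu(pn+i)\mu(qn+j)\mathbf 1_{\alpha m-n\in I_{ij}},
\]
where $I_{ij}=\{x\in[0,1):i-px\in I,\ j-qx\in I\}$. Only finitely many of these intervals are nonempty.

If $pj=qi$, then $(i,j)$ is a multiple of $(p,q)$, so these intervals have total length $O(1/p)$. By equidistribution they contribute $O(p^{-2})+o(1)$ to the inner average in \eqref{katai}, and $\sum_{q<p}p^{-2}\le\mathcal L$.

If $pj\ne qi$, we sum over $m$ first. The number of $m$ with $\alpha m-n\in I_{ij}$ is a step function of $n/\alpha$ modulo $1$. Since $n/\alpha$ is equidistributed, it can be replaced by a trigonometric polynomial with arbitrarily small mean error. We are left with sums of the form \eqref{lin}.

Thus \eqref{katai} is at most $O(1/\mathcal L)$ plus a function that tends to zero at almost all scales. As $\mathcal L$ can be arbitrarily large, the proposition follows. \qed

\end{document}
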